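\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}

\numberwithin{equation}{section}

\title{A short proof of the ordering theorem for\\ consecutive Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Deshouillers, Gun and Luca proved that, under a non-vanishing hypothesis, the absolute values of the normalized Hecke eigenvalues of $k$ primitive forms at $m+\nu_1,\ldots,m+\nu_k$ are in increasing order for $\gg x/(\log x)^k$ integers $m\le x$. We give a short proof, which needs only multiplicativity, the Sato--Tate theorem without error term, the Chinese remainder theorem and Mertens' estimates. A union bound with respect to one explicit weight replaces the Fundamental Lemma of the sieve and the Bombieri--Vinogradov theorem.
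\end{abstract}

\section{Introduction}
\label{sintr}

By a \textsl{primitive form} we understand a normalized holomorphic newform
$$
f(z)=\sum_{n\ge1}a_f(n)e^{2\pi inz}
$$
of even weight $\kappa\ge2$ for $\Gamma_0(N)$, with trivial character. We put $\lambda_f(n)=a_f(n)/n^{(\kappa-1)/2}$, and call $f$ \textsl{non-CM} if it has no complex multiplication. The basic example is the form $\Delta$ of weight~$12$ and level~$1$, whose coefficients are the values $\tau(n)$ of Ramanujan's function.

The relative sizes of consecutive values of a multiplicative function are a classical subject. For Euler's function and the sum of divisors, they were studied by Schinzel and Wang~\cite{SW58} and by Erd\H{o}s and Schinzel~\cite{ES61}. Hecke eigenvalues are harder to handle, because a single large prime factor of~$n$ may make $\lambda_f(n)$ very small, or zero. Bilu, Deshouillers, Gun and Luca~\cite{BDGL} overcame this difficulty. The four theorems below are theirs, and the purpose of this article is to prove them more simply.

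\begin{theorem}
\label{thtau}
Suppose that $\tau$ does not vanish at any positive integer $n\le k/2$, and let $\sigma$ be a permutation of $\{1,\ldots,k\}$. Then
$$
0<|\tau(m+\sigma(1))|<\cdots<|\tau(m+\sigma(k))|
$$
for infinitely many positive integers~$m$.
\end{theorem}

In the main theorem, each shift may carry its own form.

\begin{theorem}
\label{thmain}
Consider primitive forms $f_1,\ldots,f_k$ of square-free levels and arbitrary weights, and distinct positive integers $\nu_1,\ldots,\nu_k$ with $a_{f_i}(\nu_i)\ne0$ for every~$i$. Then the inequalities
\begin{equation}
\label{emain}
0<|\lambda_{f_1}(m+\nu_1)|<\cdots<|\lambda_{f_k}(m+\nu_k)|
\end{equation}
have infinitely many solutions in positive integers~$m$. More precisely, for all large~$x$ they have $\gg x/(\log x)^k$ solutions $m\le x$.
\end{theorem}

\begin{theorem}
\label{thequal}
If the forms in Theorem~\ref{thmain} have the same weight, in particular if they coincide, then its conclusions also hold with $a_{f_i}$ in place of~$\lambda_{f_i}$.
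\end{theorem}

For one form and consecutive shifts there is an exact criterion, which contains Theorem~\ref{thtau}.

\begin{theorem}
\label{thcrit}
For a primitive form $f$ of square-free level and an integer $k\ge1$, each of the following statements implies the other two.
\begin{enumerate}
\item\label{ihalf}
The function $a_f$ does not vanish at any positive integer $n\le k/2$.
\item\label{iblock}
There is an integer $\nu\ge1$ with $a_f(\nu+1)\cdots a_f(\nu+k)\ne0$.
\item\label{iperm}
For each permutation $\sigma$ of $\{1,\ldots,k\}$, infinitely many $m\ge1$ satisfy
$$
0<|a_f(m+\sigma(1))|<\cdots<|a_f(m+\sigma(k))|.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rcm}
It is standard that a primitive form of square-free level is non-CM. (A CM form equals its twist by a non-trivial quadratic character, whereas twisting a primitive form of square-free level by a character ramified at~$p$ gives a level divisible by~$p^2$.) The proofs of Theorems~\ref{thmain} and~\ref{thequal} make no other use of the levels, so they apply to all non-CM primitive forms.
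\end{remark}

We keep the plan of~\cite{BDGL}. Congruences give each $m+\nu_i$ a fixed divisor, chosen to produce the desired order with room to spare. One then looks for $m$ such that every cofactor is a product of boundedly many distinct primes, at none of which the eigenvalue is small. Almost all the work lies in this second step. In~\cite{BDGL} it takes three applications of the Fundamental Lemma: to a product of linear forms; to a sequence indexed by primes, with the help of the Bombieri--Vinogradov theorem; and to a new system of linear forms for each unwanted prime.

Here we instead draw $m$ at random, with probability proportional to an explicit square. An orthogonality relation shows that small prime factors are unlikely. Every other modulus~$q$ divides $m+\nu_i$ with probability $1/q$, up to a trivially estimated error, and this one fact disposes of very large primes, unwanted primes and repeated primes. No sieve theorem is quoted, and primes in arithmetic progressions do not appear. The first step also becomes lighter: we force divisibility by many distinct primes rather than by a high power of one prime, so the irrationality results for Hecke angles used in~\cite{BDGL} are not needed.

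The devices we use are classical, and only their assembly is offered as new. The square is a Selberg weight, written in the basis that diagonalizes Selberg's quadratic form. The union bound over small primes is the idea of his $\Lambda^2\Lambda^-$ sieve; see \cite{Se91}, \cite[Chapter~7]{FI10}, and, for the concentration of such weights on almost primes, \cite{Po14}. Sieve weights serve as probability measures for problems on consecutive integers in \cite{TT25,La26}. The treatment of very large primes by summing $\log p$ goes back to Chebyshev.

The closest later work known to us is that of Klurman and Mangerel~\cite{KM20}. For forms of equal weight, under an admissibility condition and a hypothesis on the coefficients at prime powers, they show that the solutions have positive density, which we do not recover. Their proof goes through a multidimensional Erd\H{o}s--Kac theorem. It uses Thorner's effective Sato--Tate theorem, and hence the symmetric power functoriality of Newton and Thorne.

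Section~\ref{scoefs} states what we need about Hecke eigenvalues, and Section~\ref{ssieve} contains the sieving argument. Theorems~\ref{thmain} and~\ref{thequal} are deduced in Section~\ref{sproof}, and Theorem~\ref{thcrit} in Section~\ref{scrit}.

\subsection{Conventions}

The letter $p$ is reserved for primes, and $\ord_p$ is the $p$-adic valuation. The \textsl{upper density} of a set $\cB$ of primes is $\limsup_{t\to\infty}\#\{p\in\cB:p\le t\}/\pi(t)$. Asymptotic notation refers to $x\to\infty$. Implied constants, and the meaning of ``large~$x$'', may depend on all data fixed before~$x$. Mertens' estimates are
$$
\sum_{p\le t}\frac{\log p}{p}=\log t+O(1),\qquad
\sum_{p\le t}\frac1p=\log\log t+O(1)\qquad(t\ge2).
$$

\section{Hecke eigenvalues of primitive forms}
\label{scoefs}

The functions $a_f$ and $\lambda_f$ are real and multiplicative. If $f$ is non-CM, the Sato--Tate theorem of Barnet-Lamb, Geraghty, Harris and Taylor \cite[Theorem~B]{BLGHT} asserts that, for $-2\le\alpha\le\beta\le2$,
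$$
\lim_{x\to\infty}\frac{\#\{p\le x:\lambda_f(p)\in[\alpha,\beta]\}}{\pi(x)}
=\frac1\pi\int_\alpha^\beta\sqrt{1-t^2/4}\,dt.
$$
This probability measure has a density which is positive on $(-2,2)$ and at most $1/\pi$. We use only the following two consequences.

\begin{proposition}
\label{pst}
Let $f$ be a non-CM primitive form.
\begin{enumerate}
\item
Infinitely many primes satisfy $0<|\lambda_f(p)|\le1/2$.
\item
For $0<\delta<1$, the primes with $|\lambda_f(p)|\notin[\delta,2]$ have upper density at most~$\delta$.
\end{enumerate}
\end{proposition}

\section{Sieving}
\label{ssieve}

\subsection{The sieving theorem}

Fix distinct positive integers $\nu_1,\ldots,\nu_k$, and set
\begin{equation}
\label{econst}
K=\max_i\nu_i,\qquad s=250k^2,\qquad \eps=\frac1{10ks}.
\end{equation}
The next statement takes the place of Theorems~3.1 and~4.1 of~\cite{BDGL}. For the application it is essential that $s$ and $\eps$ do not depend on the modulus~$A$.

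\begin{theorem}
\label{thsieve}
Let $A$ be a positive multiple of $(2K)!$, let $B\in\Z$, and let $\cB$ be a set of primes of upper density at most~$\eps$. For large~$x$, there are $\gg x/(\log x)^k$ positive integers $m\le x$ with $m\equiv B\pmod A$ and with the following property: for each~$i$, the largest divisor of $m+\nu_i$ coprime to~$A$ is a product of at most~$s$ distinct primes, none of them in~$\cB$.
\end{theorem}

For the proof, put
$$
z=x^{1/s},\qquad R=z^{5k}=x^{1/(50k)},\qquad y=x/R^5,\qquad
P=\prod_{p\le z,\ p\nmid A}p,
$$
and $F(m)=(m+\nu_1)\cdots(m+\nu_k)$. We take $x$ large; in particular, $z>A$. A prime $p\mid P$ satisfies $p>2K\ge2k$, so $F$ has exactly $k$ roots modulo~$p$.

\subsection{The weight}

Write $\M(\phi)$ for the mean value of a periodic function $\phi$ on~$\Z$. By the Chinese remainder theorem, $\M(\phi\phi')=\M(\phi)\M(\phi')$ when $\phi$ and $\phi'$ have coprime periods.

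For $p\mid P$, let $I_p(m)$ be $1$ if $p\mid F(m)$ and $0$ otherwise. For $d\mid P$, define
$$
\psi_d(m)=\prod_{p\mid d}\frac{k-pI_p(m)}{p-k},\qquad
h(d)=\prod_{p\mid d}\frac{k}{p-k}.
$$
Thus $\psi_p(m)$ equals $-1$ if $p\mid F(m)$ and $h(p)$ otherwise. The function $\psi_d$ has period~$d$, and $|\psi_d|\le1$. From $\M(I_p)=k/p$ we get $\M(\psi_p)=0$ and $\M(\psi_p^2)=h(p)$. Hence the $\psi_d$ are orthogonal: for any real numbers~$c_d$,
\begin{equation}
\label{eorth}
\M\biggl(\Bigl(\sum_{d\mid P}c_d\psi_d\Bigr)^2\biggr)=\sum_{d\mid P}c_d^2\,h(d).
\end{equation}

The sum $\sum_{d\mid P}\psi_d(m)=\prod_{p\mid P}(1+\psi_p(m))$ vanishes unless $F(m)$ is coprime to~$P$, but it has too many terms. We therefore truncate it, and square the result:
$$
w=\Bigl(\sum_{d\mid P}t_d\psi_d\Bigr)^2,\qquad
t_d=\max\Bigl\{0,\,1-\frac{\log d}{\log R}\Bigr\}.
$$
Put
$$
H=\M(w),\qquad G=\sum_{d\mid P}h(d)=\prod_{p\mid P}\Bigl(1-\frac kp\Bigr)^{-1}.
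$$
By Mertens' estimates, $1\le G\ll(\log x)^k$.

\begin{lemma}
\label{lweight}
For large $x$ we have $H\ge G/2$ and $\sum_{p\mid P}\M(I_pw)\le H/10$.
\end{lemma}

\begin{proof}
Since $R=z^{5k}$, we have
$$
\theta:=\sum_{p\mid P}\frac kp\cdot\frac{\log p}{\log R}\le\frac15+o(1)\le\frac14.
$$
For $p\mid P$, the sum of $h(d)$ over the divisors $d$ of $P$ divisible by~$p$ equals $Gh(p)/(1+h(p))=Gk/p$. As $t_d^2\ge1-2\log d/\log R$, identity~\eqref{eorth} gives
$$
H\ge\sum_{d\mid P}h(d)\Bigl(1-2\sum_{p\mid d}\frac{\log p}{\log R}\Bigr)=G(1-2\theta)\ge\frac G2.
$$

If $I_p(m)=1$, then $\psi_{pd}(m)=-\psi_d(m)$ for all $d\mid P/p$. Therefore
$$
I_pw=I_p\cdot\Bigl(\sum_{d\mid P/p}(t_d-t_{pd})\psi_d\Bigr)^2.
$$
The two factors have coprime periods, and $0\le t_d-t_{pd}\le\log p/\log R$. Using \eqref{eorth} again, we find
$$
\M(I_pw)=\frac kp\sum_{d\mid P/p}(t_d-t_{pd})^2h(d)
\le\frac kp\Bigl(\frac{\log p}{\log R}\Bigr)^2G.
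$$
Since $\log p/\log R\le1/5$, the sum over $p\mid P$ is at most $\theta G/5\le G/20\le H/10$.
\end{proof}

Now choose $m$ at random among the positive integers $m\le x$ with $m\equiv B\pmod A$, with probability proportional to~$w(m)$.

\begin{lemma}
\label{lprob}
For large $x$ this distribution is well defined, and it has the following properties.
\begin{enumerate}
\item[(a)]
Uniformly for positive integers $q$ coprime to $AP$,
$$
\Pr(q\text{ divides }m+\nu_i)=\frac1q+O\Bigl(\frac{R^4}x\Bigr)\qquad(1\le i\le k).
$$
\item[(b)]
$\Pr\bigl(\gcd(F(m),P)>1\bigr)\le1/10+o(1)$.
\item[(c)]
Each individual $m$ with $\gcd(F(m),P)=1$ has probability $\ll(\log x)^k/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t_d=0$ for $d\ge R$, the weight $w$ is a sum of at most $R^2$ functions $t_dt_{d'}\psi_d\psi_{d'}$. Each is bounded by~$1$ in absolute value, and has a period which divides~$P$ and is at most~$R^2$. Consider a residue class $a\bmod Q$ with $\gcd(Q,P)=1$. Its elements in $[1,x]$ split into complete residue systems modulo such a period, with at most $R^2$ elements left over. Hence
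\begin{equation}
\label{eprog}
\sum_{\substack{1\le m\le x\\ m\equiv a\bmod Q}}w(m)=\frac{Hx}{Q}+O(R^4),
\end{equation}
with an absolute implied constant. In particular the total weight is $T=Hx/A+O(R^4)$. Since $H\ge1/2$, this is $(1+O(R^4/x))Hx/A$, which is positive.

To obtain~(a), take $Q=Aq$ in \eqref{eprog} and divide by~$T$.

For $p\mid P$, the same argument applies to $I_pw$, with periods at most~$pR^2$. It shows that the $m$ with $p\mid F(m)$ have total weight $\M(I_pw)x/A+O(pR^4)$. Summing over~$p$ and using Lemma~\ref{lweight}, we get~(b), because $z^2R^4=o(x)$.

Finally, if $\gcd(F(m),P)=1$, then $\psi_d(m)=h(d)$ for all $d\mid P$. So $w(m)\le G^2\le2GH$ and $w(m)/T\ll G/x$, which gives~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thsieve}}

We bound the probabilities of four events. Lemma~\ref{lprob}(a) applies to $q=p$ and $q=p^2$ for every $p>z$. Its error terms, summed over all $p\le y$, amount to $O(1/R)$.

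\paragraph{Small primes.}
By Lemma~\ref{lprob}(b), some prime factor of $P$ divides $F(m)$ with probability at most $1/10+o(1)$.

\paragraph{Very large primes.}
Let $\rho_i$ be the probability that $m+\nu_i$ has a prime factor exceeding~$y$. Taking expectations in the inequality $\sum_{p\mid m+\nu_i}\log p\le\log(x+K)$, we obtain
$$
\rho_i\log y+\sum_{z<p\le y}\frac{\log p}p\le\log x+O(1).
$$
The sum equals $\log(y/z)+O(1)$. Since $y\ge x^{9/10}$ and $z\le R^{1/5}$, it follows that
$$
\rho_i\le\frac{\log(R^5z)+O(1)}{\log y}\le\frac{6\log R}{(9/10)\log x}=\frac2{15k}.
$$
Thus $F(m)$ has a prime factor exceeding $y$ with probability at most $2/15$.

\paragraph{Primes from $\cB$.}
Partial summation gives
$\sum_{p\in\cB,\,p\le x}(\log p)/p\le(\eps+o(1))\log x$.
So $F(m)$ has a prime factor in $\cB\cap(z,y]$ with probability at most
$$
\sum_{\substack{p\in\cB\\ z<p\le y}}\frac kp+o(1)
\le k\eps\,\frac{\log x}{\log z}+o(1)=\frac1{10}+o(1).
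$$

\paragraph{Repeated primes.}
The probability that $p^2\mid m+\nu_i$ for some $i$ and some $p>z$ is
$$
\ll\sum_{z<p\le\sqrt{x+K}}\Bigl(\frac1{p^2}+\frac{R^4}x\Bigr)
\ll\frac1z+\frac{R^4}{\sqrt x}=o(1).
$$

\medskip
These bounds add up to $1/3+o(1)$, so with probability at least $1/2$ none of the four events occurs. By Lemma~\ref{lprob}(c), this accounts for $\gg x/(\log x)^k$ values of~$m$. For each of them, the largest divisor of $m+\nu_i$ coprime to~$A$ is a product of distinct primes from $(z,y]\setminus\cB$. There are at most $s$ of these primes, because $z^{s+1}=xz>x+K$. \qed

\section{Proof of Theorems~\ref{thmain} and~\ref{thequal}}
\label{sproof}

We prove a slightly more flexible statement, which will also yield Theorem~\ref{thcrit}. We keep the notation~\eqref{econst}.

\begin{proposition}
\label{porder}
Let $f_1,\ldots,f_k$ be non-CM primitive forms, and write $g_i=|\lambda_{f_i}|$. Let $b\ge0$ be an integer, and let $u_i$ be the largest divisor of $b+\nu_i$ composed of primes $p\le2K$. Suppose that $g_i(u_i)\ne0$ for every~$i$. Then, for large~$x$, there are $\gg x/(\log x)^k$ positive integers $m\le x$ such that
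\begin{equation}
\label{egap}
g_1(m+\nu_1)>0,\qquad g_{i+1}(m+\nu_{i+1})\ge2g_i(m+\nu_i)\quad(1\le i<k).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cB$ be the set of primes $p$ such that $g_i(p)\notin[\eps/k,2]$ for some~$i$. By Proposition~\ref{pst}, its upper density is at most~$\eps$. Put $c=(\eps/k)^s$. If $r$ is a product of at most $s$ distinct primes outside~$\cB$, then
\begin{equation}
\label{ecof}
c\le g_i(r)\le 2^s\le c^{-1}\qquad(1\le i\le k).
\end{equation}

Set $d_k=1$, and choose $d_{k-1},\ldots,d_1$ in turn. For $d_i$ we take a product of distinct primes $p>2K$, not used before, with $0<g_i(p)\le1/2$. Proposition~\ref{pst} supplies infinitely many such primes, and by taking enough of them we ensure that
\begin{equation}
\label{emargin}
0<g_i(u_id_i)\le\frac{c^2}2\,g_{i+1}(u_{i+1}d_{i+1})\qquad(1\le i<k).
\end{equation}

Let $A_0=(2K)!\,u_1\cdots u_k$ and $A=A_0(d_1\cdots d_k)^2$. The congruences
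$$
m\equiv b\pmod{A_0},\qquad m+\nu_i\equiv d_i\pmod{d_i^2}\quad(1\le i\le k)
$$
have pairwise coprime moduli, so they define a class $B\bmod A$. Let $m\ge1$ belong to it. For $p\le2K$ we have $\ord_p(A_0)>\ord_p(b+\nu_i)$, whence $\ord_p(m+\nu_i)=\ord_p(u_i)$. A prime $p\mid d_i$ divides $m+\nu_i$ exactly once, and it divides no other $m+\nu_j$, since $0<|\nu_i-\nu_j|<p$. Consequently
$$
m+\nu_i=u_id_ir_i,\qquad g_i(m+\nu_i)=g_i(u_id_i)\,g_i(r_i),
$$
where $r_i$ is the largest divisor of $m+\nu_i$ coprime to~$A$. Theorem~\ref{thsieve} provides $\gg x/(\log x)^k$ such $m\le x$ for which every $r_i$ satisfies~\eqref{ecof}. For these~$m$, inequalities \eqref{ecof} and \eqref{emargin} give~\eqref{egap}.
\end{proof}

The forms in Theorem~\ref{thmain} are non-CM by Remark~\ref{rcm}. Take $b=0$. Then $u_i$ and $\nu_i/u_i$ are coprime, so $a_{f_i}(\nu_i)\ne0$ implies $g_i(u_i)\ne0$. Proposition~\ref{porder} applies, and \eqref{egap} implies~\eqref{emain}. This proves Theorem~\ref{thmain}.

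If all the forms have weight~$\kappa$, then \eqref{egap} gives
$$
\frac{|a_{f_{i+1}}(m+\nu_{i+1})|}{|a_{f_i}(m+\nu_i)|}
\ge2\Bigl(\frac{m+\nu_{i+1}}{m+\nu_i}\Bigr)^{(\kappa-1)/2}\qquad(1\le i<k).
$$
The right-hand side exceeds~$1$ for all but finitely many~$m$, and Theorem~\ref{thequal} follows. \qed

\section{Proof of Theorem~\ref{thcrit}}
\label{scrit}

The congruence arguments in this section are those of \cite[Section~6]{BDGL}. With Proposition~\ref{porder} available, no further sieving is required.

Clearly \ref{iperm} implies~\ref{iblock}. Assume~\ref{iblock}, and let $p^\ell\le k/2$. Two successive multiples of $p^\ell$ occur among $\nu+1,\ldots,\nu+k$, and they cannot both be divisible by~$p^{\ell+1}$. By multiplicativity $a_f(p^\ell)\ne0$, and \ref{ihalf} follows.

Now assume~\ref{ihalf}. We first check that, for every prime~$p$, there are arbitrarily large $\ell$ with $a_f(p^\ell)\ne0$. If $p$ divides the square-free level~$N$, then $a_f(p^\ell)=(\pm p^{\kappa/2-1})^\ell$ by \cite[Theorem~3]{AL70}. If $p\nmid N$, then Hecke's recurrence
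$$
a_f(p^{\ell+1})=a_f(p)a_f(p^\ell)-p^{\kappa-1}a_f(p^{\ell-1})\qquad(\ell\ge1)
$$
shows that two successive zeros would force $a_f(1)=0$.

For each $p\le2k$, fix $\ell_p$ with $p^{\ell_p}>k$ and $a_f(p^{\ell_p})\ne0$. Put $j=\lceil k/2\rceil$, and choose $b\ge0$ such that
$$
b+j\equiv p^{\ell_p}\pmod{p^{\ell_p+1}}\qquad(p\le2k).
$$
If $1\le n\le k$ and $n\ne j$, then $0<|n-j|\le k/2$, and so $\ord_p(b+n)=\ord_p(n-j)$ for all $p\le2k$. The largest divisor of $b+n$ composed of primes $p\le2k$ is therefore $|n-j|$ when $n\ne j$, and $\prod_{p\le2k}p^{\ell_p}$ when $n=j$. The function $a_f$ vanishes at none of these numbers. Hence Proposition~\ref{porder} applies with $f_i=f$, $\nu_i=\sigma(i)$ and $K=k$. Passing from $\lambda_f$ to $a_f$ as at the end of Section~\ref{sproof}, we obtain~\ref{iperm}.

This proves Theorem~\ref{thcrit}, and the case $f=\Delta$ gives Theorem~\ref{thtau}. \qed

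\end{document}
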